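# Short proofs of Benjamini–Schramm convergence and limit multiplicities for lattices in semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, in their original generality, of the two main theorems of Abért, Bergeron, Biringer, Gelander, Nikolov, Raimbault and Samet. The first is Benjamini–Schramm convergence of higher rank locally symmetric spaces. We prove it without the Stuck–Zimmer theorem, a factor theorem, or a classification of invariant random subgroups. The second is convergence of relative Plancherel measures. We prove it without Sauvageot's density principle or a Paley–Wiener theorem.

## 1. Introduction

Let $G$ be a connected center-free semisimple Lie group without compact factors, with a fixed Haar measure. Let $K$ be a maximal compact subgroup and $X=G/K$. For lattices $\Gamma_n<G$, the spaces $\Gamma_n\backslash X$ *BS-converge to $X$* if, for every $R$, the proportion of their volume where the injectivity radius is less than $R$ tends to $0$.

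**Theorem A** ([1, Theorem 1.5]). *Suppose that $G$ has property (T) and real rank at least $2$. If $\Gamma_n$ are pairwise non-conjugate irreducible lattices in $G$, then $\Gamma_n\backslash X$ BS-converges to $X$.*

The lattices may have torsion and need not be cocompact, and $G$ may have factors of rank one.

A sequence of lattices is *uniformly discrete* if some identity neighborhood meets all their conjugates trivially. Such lattices are cocompact. Let $\widehat G$ be the unitary dual with the Fell topology, $\widehat G_t$ the closed subset of tempered representations, and $\nu$ the Plancherel measure. Put
$$\nu_n=\frac1{\operatorname{vol}(\Gamma_n\backslash G)}\sum_{\pi\in\widehat G}m(\pi,\Gamma_n)\,\delta_\pi ,$$
where $m(\pi,\Gamma_n)$ is the multiplicity of $\pi$ in $L^2(\Gamma_n\backslash G)$.

**Theorem B** ([1, Theorem 1.2]). *Let $(\Gamma_n)$ be uniformly discrete, and suppose that $\Gamma_n\backslash X$ BS-converges to $X$. Let $S$ be a Borel set contained in a quasi-compact subset of $\widehat G$. If the boundary of $S\cap\widehat G_t$ in $\widehat G_t$ is $\nu$-null, then $\nu_n(S)\to\nu(S)$.*

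There is no assumption on rank or property (T) here. The boundary condition holds for the sets considered in [1], namely open subsets of $\widehat G$ or of $\widehat G_t$ with $\nu(\overline S)=\nu(S)$. Together the two theorems give the uniform limit multiplicity theorem in higher rank [1, Corollary 1.6].

### Previous proofs

The proof of Theorem A in [1] classifies the possible limits of the $\Gamma_n$ as invariant random subgroups. It uses the Stuck–Zimmer theorem [22], which rests on the Nevo–Zimmer intermediate factor theorem [19]. It then excludes unwanted limits using the structure of limits of discrete subgroups, a spectral bound of Leuzinger, and Buser's inequality. Gelander and Levit [11] use local rigidity in place of the spectral geometry, but retain Stuck–Zimmer.

For simple $G$, Gekhtman, Machado, Solan and Yifrach [9] recently gave a proof that is independent of Stuck–Zimmer and yields a rate. It rests on the quantitative Nevo–Zimmer structure theorem of a companion paper [10]. See also [8] for an arithmetic approach through the trace formula, and [16] for recent cases of Stuck–Zimmer rigidity without property (T).

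Theorem B extends results of DeGeorge–Wallach [5] and Delorme [6] on normal towers. In [1] it is deduced from Sauvageot's density principle [20]. Nelson and Venkatesh [18] pointed out a gap in the proof of that principle, and Takanashi [23] filled it. That route uses Paley–Wiener theory, the Langlands classification, and a Stone–Weierstrass theorem for modules.

### What is new

The contribution is the two proofs. They are independent of each other, and neither gives a rate. We use no result of [1]. The classical facts we quote are listed in §2.1 and §3.1.

For Theorem A we never show that a limit subgroup is a lattice, or even that it is discrete. We express expansion through a seminorm that is semicontinuous on the space of all closed subgroups, so expansion passes to the limit (Lemma 2). We also prove directly that a random subgroup that generates $G$ acts ergodically on the Furstenberg boundary (Lemma 3). Amenability of the minimal parabolic makes these two properties incompatible.

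For Theorem B we never approximate the indicator function of $S$ by traces. Positivity in $C^*(G)$ gives portmanteau inequalities weighted by $K$-multiplicities (Lemma 5). Lowest $K$-types then remove the weights.

Several ideas are borrowed. Contraction by a singular element, and the opposition between amenability and property (T), are due to Margulis [17, Chapter IV] and are central to [19, 22]. Recurrence in the space of subgroups was exploited by Glasner and Lederle [13]. Lemma 1 is a case of a theorem of Glasner and Weiss [12]. Lemma 2 is analogous to the fact that expander graphs have no hyperfinite limit; compare Schramm [21]. The use of random subgroups, and Lemma 4, come from [1]. Proving upper bounds by positivity and then forcing equality is the strategy of [5]. The triangularity of lowest $K$-types also underlies [4].

### Notation

Let $\operatorname{Sub}(G)$ be the compact metrizable space of closed subgroups with the Chabauty topology. The group $G$ acts continuously on it by $H\mapsto H^g=g^{-1}Hg$. If $H_i\to H$, then each $h\in H$ is a limit of elements $h_i\in H_i$. The subgroups that meet a given compact set form a closed set.

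Give $Y_n=\Gamma_n\backslash G$ its invariant probability measure. The stabilizer of $x=\Gamma_ng$ is $H_x=\Gamma_n^g$. Let $\mu_n$ be the law of $H_x$. It is a conjugation-invariant probability measure on $\operatorname{Sub}(G)$.

Write $o=K\in X$. The injectivity radius at the image of $x$ is $\frac12\min\{d(o,ho):e\ne h\in H_x\}$. Hence BS-convergence to $X$ means that
$$\mu_n\{H: H\cap C\not\subset\{e\}\}\longrightarrow0\qquad\text{for every compact }C\subset G. \tag{1}$$

## 2. Proof of Theorem A

### 2.1. Quoted facts

Write $G=G_1\times\dots\times G_r$ as a product of simple groups. Its closed normal subgroups are the subproducts. Let $P$ be a minimal parabolic subgroup.

**Wang's finiteness theorem** [26, Theorem 8.1]. For $G$ as in Theorem A, there are only finitely many conjugacy classes of irreducible lattices with covolume below a given bound. As in [1], this serves only to turn the hypothesis of non-conjugacy into $\operatorname{vol}(\Gamma_n\backslash G)\to\infty$.

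**Moore's ergodicity theorem** [27, §2.2]. Each $G_i$ acts ergodically on $Y_n$. If each $G_i$ is ergodic in a probability preserving action of $G$, then so is every element that generates an unbounded subgroup.

**Amenability of $P$** [2, Appendix G]. There are probability measures $\beta_k$ on $P$ with $\|p\beta_k-\beta_k\|_{\mathrm{TV}}\to0$ for every $p\in P$.

**Property (T)** [2, Chapter 1]. There are $\kappa>0$ and compactly supported probability measures $\sigma_i$ on $G_i$ such that, in every unitary representation of $G_i$,
$$\int\|s\xi-\xi\|^2\,d\sigma_i(s)\ \ge\ \kappa\|\xi-\bar\xi\|^2. \tag{2}$$
Here $\bar\xi$ is the projection of $\xi$ onto the invariant vectors. To obtain this form, take a compact Kazhdan set $Q$ and a compact identity neighborhood $B$ in $G_i$. For $q\in Q$, square the inequality $\|q\xi-\xi\|\le\|qb\xi-\xi\|+\|b\xi-\xi\|$ and integrate over $b\in B$. This gives (2) for normalized Haar measure on $B\cup QB$.

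### 2.2. Two properties of a limit

Pass to a subsequence along which $\mu_n$ converges weakly, and call the limit $\mu$. It is conjugation-invariant. We will show that $\mu=\delta_{\{e\}}$.

**Lemma 1.** *Each $G_i$ acts ergodically on $(\operatorname{Sub}(G),\mu)$.*

*Proof.* For continuous $\varphi$ on $\operatorname{Sub}(G)$, apply (2) to $x\mapsto\varphi(H_x)$ in $L^2(Y_n)$ and let $n\to\infty$. We obtain
$$\iint|\varphi(H^s)-\varphi(H)|^2\,d\mu(H)\,d\sigma_i(s)\ \ge\ \kappa\operatorname{Var}_\mu(\varphi).$$
By density this holds for all $\varphi\in L^2(\mu)$. So $G_i$-invariant functions are constant. ∎

In the rest of this section functions are real-valued, and $(gu)(y)=u(g^{-1}y)$ denotes left translation. For $u\in L^1(G)$ and $H\in\operatorname{Sub}(G)$, define
$$\|u\|_H=\operatorname{dist}_{L^1}\bigl(u,\ \operatorname{span}\{hv-v:h\in H,\ v\in L^1(G)\}\bigr).$$
This is a seminorm bounded by $\|u\|_1$. By Hahn–Banach,
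$$\|u\|_H=\max\Bigl\{\int uF:\ \|F\|_\infty\le1,\ F\text{ is left }H\text{-invariant}\Bigr\}. \tag{3}$$

The function $(u,H)\mapsto\|u\|_H$ is upper semicontinuous. Indeed, an inequality $\|u-\sum_j(h_jv_j-v_j)\|_1<c$ survives small changes of $u$ and of the finitely many $h_j$. Every subgroup close enough to $H$ contains elements close to the $h_j$.

**Lemma 2.** *For every $i$ and every probability density $f$ on $G$,*
$$\iint\|sf-f\|_H\,d\mu(H)\,d\sigma_i(s)\ \ge\ \kappa .$$

*Proof.* By density we may assume that $f$ is continuous with compact support $C$. For $x\in Y_n$, let $p_x\in L^1(Y_n)$ be the density of the image of $f(y)\,dy$ under $y\mapsto xy$. Then $\xi(x)=\sqrt{p_x}$ is a unit vector in $L^2(Y_n)$ supported in $xC$.

Since $(\sqrt a-\sqrt b)^2\le|a-b|$, we have
$$\|\xi(xs)-\xi(x)\|^2\le\|p_{xs}-p_x\|_1=\sup_{|\psi|\le1}\int_G(sf-f)(y)\,\psi(xy)\,dy\le\|sf-f\|_{H_x}.$$
The last step is (3), because $y\mapsto\psi(xy)$ is left $H_x$-invariant.

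Regard $\xi$ as a unit vector in $L^2(Y_n;L^2(Y_n))$, with $G_i$ acting only on the variable $x$. By ergodicity, $\bar\xi$ is the constant $\int\xi(x)\,dx$. The inner product $\langle\xi(x),\xi(x')\rangle$ is at most $1$, and it vanishes unless $x'\in xCC^{-1}$. Therefore
$$\|\bar\xi\|^2=\iint\langle\xi(x),\xi(x')\rangle\,dx\,dx'\le\frac{\operatorname{vol}(CC^{-1})}{\operatorname{vol}(\Gamma_n\backslash G)}\longrightarrow0 .$$
Now (2) gives $\iint\|sf-f\|_H\,d\mu_n\,d\sigma_i\ge\kappa-o(1)$. The integrand is bounded and upper semicontinuous, so the inequality passes to $\mu$. ∎

### 2.3. Ergodicity on the boundary

This is the only place where the rank assumption is used.

**Lemma 3.** *Suppose that the subgroups in $\operatorname{supp}\mu$ together generate a dense subgroup of $G$. Then, for $\mu$-almost every $H$, every left $H$-invariant and right $P$-invariant $F\in L^\infty(G)$ is constant.*

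*Proof.* Choose a maximal split torus in $P$, and consider the simple restricted roots determined by $P$. For each simple root $\alpha$, let $a_\alpha=\exp Z_\alpha$, where $\alpha(Z_\alpha)=0$ and every other simple root takes the value $1$ on $Z_\alpha$. The rank is at least $2$, so $Z_\alpha\neq0$. By Lemma 1 and Moore's theorem, $a_\alpha$ is ergodic for $\mu$.

Call a subgroup *generic* if, for each $\alpha$, its forward $a_\alpha$-orbit visits each set $O$ of a fixed countable base of $\operatorname{Sub}(G)$ with frequency $\mu(O)$. By Birkhoff's theorem almost every subgroup is generic. By invariance of $\mu$ and Fubini, almost every $H$ has the property that $H^g$ is generic for almost every $g\in G$. Fix such an $H$, and a bounded Borel representative of a function $F$ as in the statement.

Fix $\alpha$, write $a=a_\alpha$, and let $L$ be the centralizer of $a$. Let $U$ and $V$ be the unipotent groups given by the positive and negative eigenspaces of $\operatorname{ad}Z_\alpha$. Then $a\in P$, $U\subset P$, and $a^kva^{-k}\to e$ for $v\in V$. By the Bruhat decomposition, multiplication $V\times L\times U\to G$ is a diffeomorphism onto an open conull set. For $g\in G$, define $\Phi_g\in L^\infty(G)$ by
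$$\Phi_g(vlu)=F(gl).$$

*Step 1: translates of $F$ approach $\Phi_g$.* Let $\rho$ be a probability measure equivalent to Haar measure, and set
$$d_k(g)=\int|F(ga^ky)-\Phi_g(y)|\,d\rho(y).$$
For fixed $y=vlu$, right $P$-invariance gives
$$F(ga^ky)=F\bigl(g\,(a^kva^{-k})\,l\bigr)\qquad\text{for almost every }g.$$
Translations are continuous in $L^1_{\rm loc}(G)$ and $F$ is bounded. So this function of $g$ tends to $F(gl)$ in $L^1(\rho)$. Integrating over $y$ gives $\int d_k\,d\rho\to0$. By Fatou's lemma, almost every $g$ satisfies
$$\liminf_{m\to\infty}\frac1m\sum_{k=1}^m d_k(g)=0. \tag{4}$$

*Step 2: $\Phi_g$ is constant.* Fix $g$ satisfying (4) with $H^g$ generic, and let $H'\in\operatorname{supp}\mu$. The sequence $H^{ga^k}$ visits each neighborhood of $H'$ along a set of $k$ of positive lower density. By (4), $d_k(g)$ is not bounded away from $0$ on such a set. So there are integers $k_j$ with
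$$H^{ga^{k_j}}\to H',\qquad d_{k_j}(g)\to0 .$$

The function $F_j(y)=F(ga^{k_j}y)$ is left $H^{ga^{k_j}}$-invariant. The $F_j$ are uniformly bounded and converge weak-$*$ to $\Phi_g$. Given $h\in H'$, choose $h_j\in H^{ga^{k_j}}$ tending to $h$. For every $\varphi\in L^1(G)$,
$$\int(h\varphi-\varphi)\,\Phi_g=\lim_j\int(h_j\varphi-\varphi)\,F_j=0 .$$
Thus $\Phi_g$ is left invariant under every $H'\in\operatorname{supp}\mu$. Its stabilizer is a closed subgroup, so by hypothesis it is $G$. Hence $\Phi_g$ is constant.

*Step 3: $F$ is constant.* Step 2 says that $F(gl)=F(gl')$ for almost every $(g,l,l')\in G\times L\times L$. By continuity of translations, $F$ is right $L$-invariant. This holds for every simple root $\alpha$, and the Lie algebra of $L$ contains the root space of $-\alpha$. These groups $L$ and $P$ generate $G$, so $F$ is constant. ∎

### 2.4. Conclusion

Let $N$ be the closed subgroup generated by all the subgroups in $\operatorname{supp}\mu$. It is normal, so it is a product of simple factors.

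*Suppose that $\{e\}\ne N\ne G$.* A simple factor outside $N$ centralizes $N$, so it fixes every point of $\operatorname{supp}\mu$. By Lemma 1, $\mu$ is a point mass, necessarily at $N$. Choose $G_i\subset N$. Then $\|sf-f\|_N=0$ for all $s\in G_i$ and all $f$. This contradicts Lemma 2.

*Suppose that $N=G$.* Let $H$ satisfy the conclusion of Lemma 3, and let $u\in L^1(G)$ have integral $0$. We claim that $\|u*\beta_k\|_H\to0$. By (3), there are left $H$-invariant functions $F_k$ with $\|F_k\|_\infty\le1$ and
$$\|u*\beta_k\|_H=\int u\widetilde F_k,\qquad\text{where }\ \widetilde F_k(y)=\int_PF_k(yq)\,d\beta_k(q).$$
Each $\widetilde F_k$ is left $H$-invariant and bounded by $1$. For $p\in P$,
$$\|\widetilde F_k(\,\cdot\,p)-\widetilde F_k\|_\infty\le\|p\beta_k-\beta_k\|_{\mathrm{TV}}\to0 .$$
So every weak-$*$ limit point of $(\widetilde F_k)$ is left $H$-invariant and right $P$-invariant, hence constant. Since $\int u=0$, the claim follows.

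Now take a probability density $f$ and put $f_k=f*\beta_k$. Then $sf_k-f_k=(sf-f)*\beta_k$. The claim and bounded convergence give
$$\iint\|sf_k-f_k\|_H\,d\mu(H)\,d\sigma_1(s)\to0 .$$
This again contradicts Lemma 2.

Hence $N=\{e\}$. Every subsequential limit is therefore $\delta_{\{e\}}$, so the original sequence satisfies $\mu_n\to\delta_{\{e\}}$.

It remains to deduce (1). Let $B$ be a symmetric, relatively compact, open identity neighborhood containing no nontrivial subgroup. If $e\ne h\in B$, then the first positive power of $h$ outside $B$ lies in $B^2$. So every subgroup meeting $C\setminus\{e\}$ meets the compact set $(C\cup\overline B^{\,2})\setminus B$. The subgroups meeting this compact set form a closed subset of $\operatorname{Sub}(G)$ that omits $\{e\}$. Its $\mu_n$-measure therefore tends to $0$. This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Quoted facts

**The Fell topology** [7, Chapter 3]. The open subsets of $\widehat G$ are the sets $\{\pi:\pi(\mathcal I)\neq0\}$, where $\mathcal I$ is a closed two-sided ideal of $C^*(G)$. For $b\in C^*(G)$, the Hilbert–Schmidt norm $\|\pi(b)\|_{\rm HS}$ is lower semicontinuous in $\pi$. The infinitesimal character of $\pi$ is continuous in $\pi$ [3]. In particular, so is the Casimir eigenvalue $\Omega(\pi)$.

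**Induced representations** [15]. For a cuspidal parabolic subgroup $MAN$, a discrete series representation $\delta$ of $M$, and $\lambda\in\mathfrak a_{\mathbb C}^*$, let $I(\delta,\lambda)$ be the normalized induced representation. It is admissible, and its restriction to $K$ does not depend on $\lambda$. Its Hermitian dual is $I(\delta,-\bar\lambda)$. For $\lambda\in i\mathfrak a^*$ it is unitary and tempered.

Let $\mathfrak t$ be a compact Cartan subalgebra of $\mathfrak m$. The complex Weyl group $W$ of $\mathfrak t\oplus\mathfrak a$ acts by isometries on the Euclidean space $i\mathfrak t^*\oplus\mathfrak a^*$, whose two summands are orthogonal. The infinitesimal character of $I(\delta,\lambda)$ is $W(\Lambda+\lambda)$, where $\Lambda\in i\mathfrak t^*$ depends only on $\delta$.

**Harish-Chandra's Plancherel theorem** [14, 15]. The representation $I(\delta,\lambda)$ is irreducible for almost every $\lambda\in i\mathfrak a^*$. The measure $\nu$ is a sum, over conjugacy classes of pairs $(M,\delta)$, of images of absolutely continuous measures on $i\mathfrak a^*$ under $\lambda\mapsto I(\delta,\lambda)$. For $\mathfrak a=0$ these are point masses. We need no formula for the densities.

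**Vogan's lowest $K$-type theorem** ([24, Theorems 1.1 and 1.2], [25, Chapter 6]). The *norm* of a $K$-type of highest weight $\gamma$ is $\|\gamma+2\rho_K\|$, where $2\rho_K$ is the sum of the positive roots of $K$. A *lowest $K$-type* of a representation is one of least norm among those that occur. For each $\tau\in\widehat K$ there is a pair $(M,\delta)$, unique up to conjugacy, such that $\tau$ is a lowest $K$-type of the representations $I(\delta,\lambda)$. It occurs in them exactly once. Every irreducible admissible representation with lowest $K$-type $\tau$ is, as a $(\mathfrak g,K)$-module, a subquotient of some $I(\delta,\lambda)$ with $\lambda\in\mathfrak a^*_{\mathbb C}$.

### 3.2. Test functions

The lattices enter only through the following lemma.

**Lemma 4.** *For $\phi\in C_c^\infty(G)$,*
$$\int\|\pi(\phi)\|_{\rm HS}^2\,d\nu_n\longrightarrow\|\phi\|_2^2=\int\|\pi(\phi)\|_{\rm HS}^2\,d\nu .$$

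*Proof.* The equality is the defining property of $\nu$. On $L^2(\Gamma_n\backslash G)$, the function $\phi$ acts with kernel $\sum_{\gamma\in\Gamma_n}\phi(g^{-1}\gamma g')$. Integrating the squared modulus of this kernel and unfolding gives
$$\int\|\pi(\phi)\|_{\rm HS}^2\,d\nu_n=\int\sum_{h\in H}\psi(h)\,d\mu_n(H),\qquad\psi(h)=\int_G\phi(hy)\overline{\phi(y)}\,dy .$$
Here $\psi\in C_c(G)$ and $\psi(e)=\|\phi\|_2^2$. By uniform discreteness, the sum over $h\ne e$ is uniformly bounded. By (1), it vanishes with probability tending to $1$. ∎

### 3.3. Weighted portmanteau inequalities

List the $K$-types $\tau_1,\tau_2,\dots$ in order of nondecreasing norm. Let $m_k(\pi)$ be the multiplicity of $\tau_k$ in $\pi$, and let $E_k$ be the projection onto the $\tau_k$-isotypic subspace. For a probability density $f\in C_c^\infty(G)$, put
$$w_{k,f}(\pi)=\frac{\|\pi(f)E_k\|_{\rm HS}^2}{\dim\tau_k}\ \le\ m_k(\pi).$$
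The projection $E_k$ is given by integration against a fixed measure on $K$. Hence $w_{k,f}(\pi)=\|\pi(\phi)\|^2_{\rm HS}$ for some $\phi\in C_c^\infty(G)$. As the support of $f$ shrinks to $e$, we have $w_{k,f}\to m_k$ pointwise. So $m_k=\sup_f w_{k,f}$ is lower semicontinuous.

**Lemma 5.** *Let $U\subset\widehat G$ be open and $D\subset\widehat G$ be closed, with $\Omega$ bounded on both. For every $k$,*
$$\liminf_n\int_Um_k\,d\nu_n\ge\int_Um_k\,d\nu,\qquad\limsup_n\int_Dm_k\,d\nu_n\le\int_Dm_k\,d\nu<\infty .$$

*Proof.* We first prove this with $m_k$ replaced by $w(\pi)=\|\pi(\phi)\|_{\rm HS}^2$, where $\phi\in C_c^\infty(G)$. Define seminorms on $C^*(G)$ by
$$q_n(b)^2=\int\|\pi(b)\pi(\phi)\|^2_{\rm HS}\,d\nu_n\ \le\ \|b\|^2\int w\,d\nu_n ,$$
and define $q$ in the same way using $\nu$. By Lemma 4 these seminorms are uniformly bounded. By Lemma 4 applied to $b*\phi$, we have $q_n(b)\to q(b)$ for $b\in C_c^\infty(G)$. By density this holds for all $b\in C^*(G)$.

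Let $(b_j)$ be an approximate unit, with $\|b_j\|\le1$, of the ideal corresponding to $U$. For $\pi\notin U$ we have $\pi(b_j)=0$. For $\pi\in U$, irreducibility gives $\pi(b_j)\to1$ strongly. Hence
$$\liminf_n\int_Uw\,d\nu_n\ \ge\ \lim_nq_n(b_j)^2=q(b_j)^2\ \xrightarrow[j\to\infty]{}\ \int_Uw\,d\nu .$$
This argument applies to every open set. Since $\int w\,d\nu_n\to\int w\,d\nu<\infty$, taking complements gives the assertion for closed sets.

To pass to $m_k$, it now suffices to find, for each $\varepsilon>0$, a density $f$ with
$$(1-\varepsilon)m_k\le w_{k,f}\le m_k\qquad\text{on }U\cup D. \tag{5}$$
Choose orthonormal bases $(X_i)$ of $\mathfrak p$ and $(T_j)$ of $\mathfrak k$ in the Cartan decomposition, so that $\Omega=\sum X_i^2-\sum T_j^2$. A unit vector $v$ of type $\tau_k$ in $\pi$ is smooth and satisfies
$$\sum_i\|X_iv\|^2+\sum_j\|T_jv\|^2=-\Omega(\pi)+2\sum_j\|T_jv\|^2 .$$
The last sum depends only on $\tau_k$. So there is a constant $c$ such that $\|\pi(\exp Z)v-v\|\le c\|Z\|$ for all $Z\in\mathfrak g$, all $\pi\in U\cup D$, and all such $v$. If $f$ is supported close enough to $e$, then $\|\pi(f)v\|^2\ge1-\varepsilon$. Summing over an orthonormal basis of the isotypic subspace gives (5). ∎

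### 3.4. Partition by the first $K$-type

Partition $\widehat G$ into the Borel sets
$$Z_j=\{\pi:\ m_1(\pi)=\dots=m_{j-1}(\pi)=0,\ \ m_j(\pi)>0\}.$$

**Lemma 6.** *For each $j$ the following hold.*

*(a) There are integers $c_{jk}\ge0$, with $c_{jj}=1$, such that $m_k\le c_{jk}$ on $Z_j$, with equality $\nu$-almost everywhere on $Z_j$.*

*(b) The closure of $Z_j\setminus\widehat G_t$ meets $Z_j$ in a $\nu$-null set.*

*Proof.* Every $\pi\in Z_j$ has $\tau_j$ as a lowest $K$-type. Let $(M,\delta)$ be the pair attached to $\tau_j$ by Vogan's theorem, and let $c_{jk}$ be the multiplicity of $\tau_k$ in $I(\delta,\lambda)$. Then $c_{jj}=1$. Each $\pi\in Z_j$ is a subquotient of some $I(\delta,\lambda)$, so $m_k(\pi)\le c_{jk}$. By the uniqueness of $(M,\delta)$, only this pair contributes to $\nu$ on $Z_j$. So almost every $\pi\in Z_j$ is a full induced representation $I(\delta,\lambda)$. This proves (a).

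For (b), let $\Sigma$ be the set of $y\in\mathfrak a^*$ fixed by some $s\in W$ that does not fix $\mathfrak a^*$ pointwise. It is a finite, possibly empty, union of proper subspaces of $\mathfrak a^*$.

Let $\pi\in Z_j$ be a subquotient of $I(\delta,x+iy)$, with $x,y\in\mathfrak a^*$. Being unitary, $\pi$ is also a subquotient of the Hermitian dual $I(\delta,-x+iy)$. Comparing infinitesimal characters, we find $s\in W$ with
$$sy=y,\qquad s(\Lambda+x)=\Lambda-x .$$
If $y\notin\Sigma$, then $sx=x$, so $s\Lambda=\Lambda-2x$. Taking norms gives $\|\Lambda\|^2=\|\Lambda\|^2+4\|x\|^2$. Thus $x=0$ and $\pi$ is tempered.

So on $Z_j\setminus\widehat G_t$ the imaginary part of the infinitesimal character lies in the closed set $W\Sigma$. By continuity, the same holds on the closure. A representation $I(\delta,iy)$ satisfies this condition only if $y\in W\Sigma\cap\mathfrak a^*$. That set is a finite union of proper subspaces, so (b) follows from absolute continuity. ∎

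### 3.5. Conclusion

The sets $(Z_1\cup\dots\cup Z_J)\cap\{|\Omega|<J\}$ are open, increase with $J$, and cover $\widehat G$. By quasi-compactness, one of them contains $S$. Call it $B$.

*Upper bounds.* Let $T\subset B\cap Z_j$ be Borel. Its closure lies in the closed set $\{m_1=\dots=m_{j-1}=0\}$. On this set $m_j$ is the indicator function of $Z_j$, because $c_{jj}=1$. Lemma 5 with $D=\overline T$ gives
$$\limsup_n\nu_n(T)\le\nu(\overline T\cap Z_j)<\infty . \tag{6}$$
Take $T=(B\cap Z_j)\setminus\widehat G_t$ and sum over $j\le J$. By Lemma 6(b),
$$\nu_n(B\setminus\widehat G_t)\to0 . \tag{7}$$

Since $\nu$ is carried by $\widehat G_t$, we may now assume that $S\subset\widehat G_t$. The boundary hypothesis then gives $\nu(\overline S\setminus S)=0$. Put
$$e_{n,j}=\nu_n(S\cap Z_j)-\nu(S\cap Z_j).$$
Applying (6) to $T=S\cap Z_j$ gives
$$\limsup_ne_{n,j}\le0\qquad(j\le J). \tag{8}$$

*Lower bounds.* Choose an open set $U\subset B$ such that $U\cap\widehat G_t$ is the interior of $S$ in $\widehat G_t$. Then $U$ and $S$ differ by a $\nu$-null set, and $\nu_n(U\setminus S)\to0$ by (7). For each $k\le J$, Lemmas 5 and 6(a) give
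$$\sum_{j\le J}c_{jk}\,\nu(S\cap Z_j)=\int_Um_k\,d\nu\le\liminf_n\int_Um_k\,d\nu_n\le\liminf_n\sum_{j\le J}c_{jk}\,\nu_n(S\cap Z_j).$$
That is, $\liminf_n\sum_{j\le J}c_{jk}e_{n,j}\ge0$. By (8), each term with $j\ne k$ has nonpositive upper limit. Since $c_{kk}=1$, it follows that $\liminf_ne_{n,k}\ge0$.

Together with (8), this gives $e_{n,k}\to0$ for every $k\le J$. Summing over $k$ gives $\nu_n(S)\to\nu(S)$. This proves Theorem B. ∎
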